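\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\prot}[1]{\textnormal{\textsc{#1}}}
\newcommand{\proofpart}[1]{\par\medskip\noindent\textbf{#1}}

\title{Contention Resolution Against an Adversarial Scheduler,\\ via One Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In contention resolution, each of $n$ players needs one time step in which it
has a shared channel to itself. Bender et al.\ recently studied the problem
when an adversary picks the players that may act on each step. They proved
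that, given a global clock and shared randomness, the best possible efficiency
is $\Theta(1/\log n)$.

We give a simpler proof of this theorem. Sample the players at rate $n^{-U}$,
where $U$ is uniform in $[0,1]$. A one-line integral shows that the sample
contains exactly one of any $a\ge1$ given players with probability
$(1-1/n)^a/\ln n$. If the players draw the sample, this identity gives the
protocol. If the adversary draws it, the identity gives the lower bound. With
a few more lines, it shows that the optimal efficiency is $(1+o(1))/\ln n$.

Finally, we shorten the analysis behind the $O(\log n/n)$ efficiency bound of
Bender et al.\ for players with no clock and no shared randomness, and we
observe that this bound is tight.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \defn{contention resolution problem} asks $n$ \defn{players} to take turns
on a shared channel with nobody to assign the turns. On each time step, a
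player may \defn{broadcast}. A lone broadcaster succeeds and leaves, whereas
simultaneous broadcasters all fail.

Bender, Farach-Colton, Krapivin, Kundu, J.~Kuszmaul, M.~Kuszmaul,
W.~Kuszmaul, and Liang~\cite{BFK26} introduced an asynchronous version of the
problem, in which an adversarial \defn{scheduler} selects the participants of
every step. The cost $L$ of an execution is the number of steps on which some
unfinished player is selected, and the \defn{efficiency} is $n/\E[L]$. Their
main result is that the optimal efficiency is $\Theta(1/\log n)$ when the
players share a clock and a random string.

Their proof belongs to a long tradition of arguments about the probabilities
$1,\frac12,\frac14,\ldots$, which have been used in two ways:
\begin{enumerate}
\item \textbf{To isolate a player.} However many players are contending, one
of these probabilities is about right. The Decay protocol~\cite{BGI92} tries
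them in order, and Valiant and Vazirani~\cite{VV86} guess a scale at random to
isolate a satisfying assignment. In radio networks, the guess has been
coordinated through shared random bits~\cite{GLN13,CD18}.
\item \textbf{To prevent isolation.} However many players are contending, only
a few of these probabilities are about right. This principle underlies the
broadcast lower bound of Alon, Bar-Noy, Linial, and Peleg~\cite{ABLP91}.
Newport~\cite{New14} derives many lower bounds from it, taking the
combinatorial estimate of~\cite{ABLP91,GHK13} as a black box.
\end{enumerate}
Accordingly, the proof in~\cite{BFK26} makes two separate estimates of the
series $\sum_{j} a2^{-j}(1-2^{-j})^{a-1}$. For the protocol, it locates a large
term. For the lower bound, it sets aside $a=1$, splits the series near its
peak, and controls each tail by a different argument. Two accounting lemmas
then convert these estimates into bounds on $\E[L]$.

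The point of this paper is that the series needs estimating only because the
exponent $j$ is an integer. If the exponent is a uniformly random \emph{real}
number, the series becomes the integral of $a(1-x)^{a-1}$, which has a closed
form.

\paragraph{Results.}
We prove both halves of the main result of~\cite{BFK26} (Theorems~1.1 and~1.2
there) from that integral. The first half is the protocol.

\begin{theorem}
\label{thm:upper}
Let $n\ge2$. Players that know $n$ and have a global clock and shared
randomness can guarantee
\[
  \E[L]\;\le\;4n\ln n
\]
against every adaptive scheduler, using no feedback.
\end{theorem}

The bound in~\cite{BFK26} is $32(\lfloor\log_2 n\rfloor+1)n$. It is stated for
a protocol with integer exponents, and we recover it for that protocol as well
(Section~\ref{sec:protocol}). The second half is the lower bound.

\begin{theorem}
\label{thm:lower}
Let $n\ge2$. A single oblivious scheduler forces
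\[
  \E[L]\;\ge\;\tfrac18\,n\ln n
\]
for all protocols, including those that use $n$, a global clock, shared
randomness, ternary feedback, and the complete history of all earlier steps.
\end{theorem}

The plan of letting each side choose a random sampling rate is that
of~\cite{BFK26}. What we change is the distribution of the rate, so that one
equality (Lemma~\ref{lem:identity}) replaces both estimates. We also count
steps up to a fixed time in the lower bound, so that linearity of expectation
replaces its accounting lemma. The upper bound of~\cite{BFK26} was already
short, and most of the saving is in the lower bound. Randomizing a geometric
scale continuously is a familiar device in online algorithms (see,
e.g.,~\cite{KRT96}), and we claim no novelty for the integral itself.

Sections~\ref{sec:tool} and~\ref{sec:main} contain the entire proof of the two
theorems. The remaining sections are supplements. In
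Section~\ref{sec:constant}, we use the exactness of the integral to show that
the optimal value of $\E[L]$ is $(1+o(1))\,n\ln n$. In
Section~\ref{sec:noclock}, we turn to the third theorem highlighted
in~\cite{BFK26} (Theorem~1.3 there).

\begin{theorem}
\label{thm:noclock}
Let $n\ge2$, and fix a protocol that uses no global clock and no shared
randomness, but may use $n$ and ternary feedback. Some oblivious scheduler
forces
\[
  \E[L]\;\ge\;\frac{n^2}{16\ln n}.
\]
\end{theorem}

Here we keep the construction of~\cite{BFK26} and shorten only its analysis.
We also show that the bound is tight up to a constant factor
(Proposition~\ref{prop:tight}). We do not revisit the extensions
in~\cite{BFK26} to coarse clocks and to unknown $n$.

\section{Preliminaries}
\label{sec:prelims}

We work in the model of~\cite{BFK26}. The players form the set
$[n]=\{1,\ldots,n\}$. We assume $n\ge2$, since a single player can simply
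broadcast at its first opportunity.

\paragraph{Players and steps.}
A player is \defn{present} until it succeeds. On each step $t=1,2,\ldots$, a
set $S_t\subseteq[n]$ is \defn{scheduled}, and its present members are
\defn{active}. Each active player chooses whether to broadcast. If exactly one
does, then the step \defn{succeeds} and that player leaves.

\paragraph{The scheduler.}
The scheduler knows the protocol and may be randomized, but it cannot read the
players' random bits. An \defn{oblivious} scheduler draws all of
$S_1,S_2,\ldots$ in advance. An \defn{adaptive} scheduler may base $S_t$ on the
\defn{history} of steps $1,\ldots,t-1$, that is, on who was scheduled and who
broadcast on each of them.

\paragraph{Live steps.}
A step with at least one active player is \defn{live}, and $L$ is the total
number of live steps. Thus $\E[L]=\sum_t\Prb[\text{step $t$ is live}]$.

\paragraph{What the players know.}
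A player has independent private random bits, remembers its own turns, and
learns whether its own broadcasts succeed. A \defn{global clock} also tells it
$t$. \defn{Shared randomness} is an infinite random string that all players
can read. \defn{Ternary feedback} tells each scheduled player, after the step,
whether there were zero, one, or several broadcasters. In no version of the
model does a player see who else is in $S_t$ before it acts on step $t$.

\section{The Basic Tool}
\label{sec:tool}

The players and the scheduler will use the same random set.

\begin{definition}
To draw a \defn{log-uniform sample} $R\subseteq[n]$, choose $U$ uniformly from
$[0,1]$, and then include each player in $R$ independently with probability
$p=n^{-U}$.
\end{definition}

\begin{lemma}[The isolation identity]
\label{lem:identity}
Let $R$ be a log-uniform sample, and let $A\subseteq[n]$ be a fixed set of
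size $a\ge1$. Then
\[
  \Prb\big[\,|R\cap A|=1\,\big]\;=\;\frac{(1-1/n)^a}{\ln n}
  \;\in\;\Big[\frac1{4\ln n},\ \frac1{\ln n}\Big].
\]
\end{lemma}

\begin{proof}
The rate $p$ has density $1/(x\ln n)$ on $[1/n,1]$, so the probability is
\[
  \int_{1/n}^1 ax(1-x)^{a-1}\,\frac{dx}{x\ln n}
  \;=\;\frac1{\ln n}\int_{1/n}^1 a(1-x)^{a-1}\,dx
  \;=\;\frac{(1-1/n)^a}{\ln n}.
\]
The numerator is at most $1$ and at least $(1-1/n)^n\ge1/4$.
\end{proof}

\section{The Main Setting: Global Clock and Shared Randomness}
\label{sec:main}

A step succeeds when two sets have exactly one player in common: the scheduled
players, and the present players that are willing to broadcast.
Lemma~\ref{lem:identity} lets either side control the probability of this
event, whatever the other side does.

\subsection{The \texorpdfstring{\prot{Guess-an-Exponent}}{Guess-an-Exponent} Protocol}
\label{sec:protocol}

The players read their shared string as a sequence $U_1,U_2,\ldots$ of
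independent uniform numbers in $[0,1]$. On step $t$, each active player
broadcasts with probability $n^{-U_t}$, using a fresh private
coin.\footnote{Split the shared string into infinitely many infinite
subsequences, and let the $t$-th be the binary expansion of $U_t$. A player
tosses its coin by comparing $n^{-U_t}$ with a private uniform number. With
probability $1$, the comparison reads only finitely many bits.}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Imagine that every player, active or not, tosses its coin for step $t$. The
players whose coins say to broadcast form a log-uniform sample $R_t$. The set
$A$ of active players is determined by the earlier steps and the scheduler's
random bits, so it is independent of $R_t$. The step is live when
$A\ne\emptyset$, and it succeeds when $|R_t\cap A|=1$. By
Lemma~\ref{lem:identity},
\[
  \Prb[\text{step $t$ succeeds}]\;\ge\;
  \frac{\Prb[\text{step $t$ is live}]}{4\ln n}.
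\]
At most $n$ steps ever succeed, so summing over $t$ gives
$n\ge\E[L]/(4\ln n)$.
\end{proof}

We remark that the same integral covers the \prot{Guess-a-Scale} protocol
of~\cite{BFK26}, whose rate is $2^{-i}$ for a uniform $i\in\{0,\ldots,K\}$,
where $K=\lfloor\log_2n\rfloor$. Since $a(1-x)^{a-1}$ is nonincreasing in $x$
and $a<2\cdot2^K$,
\[
  \sum_{i=1}^K 2^{-i}a(1-2^{-i})^{a-1}
  \;\ge\;\int_{2^{-K}}^1a(1-x)^{a-1}\,dx
  \;=\;(1-2^{-K})^a\;\ge\;\frac1{16}.
\]
The proof above therefore gives $\E[L]\le16(K+1)n$ for that protocol.

\subsection{A Matching Lower Bound}
\label{sec:lower}

Now we hand the sample to the scheduler.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The scheduler draws $S_1,S_2,\ldots$ as independent log-uniform samples. Let
$M_t$ be the number of players present at the start of step $t$, and let $A$
be the set of those that would broadcast on step $t$ if scheduled. Even for
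players that see the complete history, $M_t$ and $A$ are determined by
$S_1,\ldots,S_{t-1}$ and the players' random bits. They are therefore
independent of $S_t$.

Step $t$ succeeds only if $|S_t\cap A|=1$, which has probability at most
$1/\ln n$ by Lemma~\ref{lem:identity}. Hence
\[
  \E[M_t]\;\ge\;n-\frac{t-1}{\ln n}\;\ge\;\frac n2
  \qquad\text{for all } t\le T:=\Big\lceil\frac{n\ln n}{2}\Big\rceil .
\]
The sampling rate is never below $1/n$, and $1-e^{-x}\ge x/2$ on $[0,1]$. So,
for all $t\le T$,
\[
  \Prb[\text{step $t$ is live}]
  \;\ge\;\E\big[1-(1-1/n)^{M_t}\big]
  \;\ge\;\frac{\E[M_t]}{2n}\;\ge\;\frac14 .
\]
It follows that $\E[L]\ge T/4\ge(n\ln n)/8$.
\end{proof}

\section{Extending to the Leading Constant}
\label{sec:constant}

The constants $4$ and $1/8$ were chosen for brevity. Because
Lemma~\ref{lem:identity} is an equality, both can be brought to $1+o(1)$.

\begin{proposition}
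\label{prop:constant}
Theorem~\ref{thm:upper} holds with the bound $\E[L]\le(1+o(1))\,n\ln n$, and
Theorem~\ref{thm:lower} holds with the bound $\E[L]\ge n\ln n-2n$.
\end{proposition}

\begin{proof}
We adjust the protocol slightly and leave the scheduler as it is.

\proofpart{The protocol.}
For $n\ge3$, let $N=n\ln n$ and use the rate $N^{-U_t}$. By the integral in
Lemma~\ref{lem:identity}, a step with $a\ge1$ active players succeeds with
probability $(1-1/N)^a/\ln N\ge(1-n/N)/\ln N$. Summing over steps as before,
\[
  \E[L]\;\le\;\frac{n\ln N}{1-1/\ln n}\;=\;(1+o(1))\,n\ln n .
\]

\proofpart{The scheduler.}
A step that starts with $m\ge1$ players present is live with probability
\[
  \ell_m\;=\;\frac1{\ln n}\int_{1/n}^1\frac{1-(1-x)^m}{x}\,dx\;>\;0 .
\]
The integrand equals $\sum_{a=1}^m(1-x)^{a-1}$. Its integral over $[0,1]$ is
$\sum_{a=1}^m1/a\ge\ln m$, and its integral over $[0,1/n]$ is at most
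$m/n\le1$. Thus $\ell_m\ln n\ge\ln m-1$.

Let $T_m$ count the steps $t$ with $M_t=m$, so that
$\E[L]=\sum_{m=1}^n\ell_m\E[T_m]$. We may assume that this sum is finite. Then,
almost surely, all players leave, and for each $m\in[n]$ exactly one step with
$M_t=m$ succeeds. Conditioned on $M_t=m$, step $t$ succeeds with probability
at most $1/\ln n$. Summing over $t$ gives $1\le\E[T_m]/\ln n$, and so
\[
  \E[L]\;\ge\;\sum_{m=1}^n\ell_m\ln n\;\ge\;\ln(n!)-n\;\ge\;n\ln n-2n.
  \qedhere
\]
\end{proof}

\section{Doing Without Implicit Shared State}
\label{sec:noclock}

We now remove the clock and the shared randomness. The scheduler's strategy is
to run the players together when many of them are expected to broadcast, and
one at a time otherwise. The rounds, the ghost process, and the threshold rule
below all come from~\cite{BFK26}. A similar threshold rule is used by an
adaptive adversary in~\cite{GLN13}.

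The analysis in~\cite{BFK26} follows the execution for $n^3$ rounds, proves a
concentration bound for the number of departures, and then splits into cases
according to the number of rounds of each type. We replace these steps with a
single expectation. If a collision that the scheduler was counting on fails to
occur, we write off all $n$ players. Even so, only $O(\log n/n)$ players are
lost per step on average, and we can finish as in Section~\ref{sec:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:noclock}]
The schedule is a fixed sequence of \defn{rounds}, each giving every player one
turn. A \defn{broad} round schedules all players on one step. A \defn{narrow}
round schedules them one by one over $n$ steps. Let $d_r\in\{1,n\}$ be the
number of steps in round $r$.

\proofpart{The scheduler.}
The \defn{ghost process} uses the same random bits as the real execution and
follows the same rules, except that every broad round is declared a collision:
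all players receive that feedback, and nobody leaves. Let $X_r$ be the number
of players that broadcast in round $r$ of the ghost process.

In this process, the outcome of a player's turn depends only on its own action
and the type of the round. Having no clock, the player must act without
knowing that type. So whether player $i$ broadcasts in round $r$ is a function
of its private bits and the types of rounds $1,\ldots,r-1$. Hence $X_r$ is a
sum of independent indicators, whose means $q_{1,r},\ldots,q_{n,r}$ are
determined by the earlier types. We may therefore define the schedule
inductively, before the execution starts: round $r$ is broad if
$\E[X_r]>\theta:=4\ln n$, and narrow otherwise.

\proofpart{Players leave slowly.}
Give round $r$ the charge $C_r=X_r$ if it is narrow, and
$C_r=n\cdot\ind[X_r\le1]$ if it is broad. For a broad round, Markov's
inequality and independence give
\[
  \Prb[X_r\le1]\;\le\;2\,\E\big[2^{-X_r}\big]
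  \;=\;2\prod_{i=1}^n\Big(1-\frac{q_{i,r}}2\Big)
  \;\le\;2e^{-\theta/2}\;=\;\frac2{n^2}\;\le\;\frac{\theta}{n^2}.
\]
So rounds of both types satisfy $\E[C_r]\le d_r\theta/n$.

Let $M_r$ be the number of players present at the start of round $r$ in the
\emph{real} execution. We always have
\[
  M_r\;\ge\;n-\sum_{s<r}C_s .
\]
Indeed, if every earlier broad round has $X_s\ge2$, then the two processes
have agreed so far and equality holds. Otherwise, the right-hand side is at
most $0$.

\proofpart{Counting live steps.}
Let $T=n^2/(2\theta)$, and consider the rounds that are preceded by at most
$T$ steps. Their total length exceeds $T$, and each of them has
$\E[M_r]\ge n-T\theta/n=n/2$. A narrow round has $M_r$ live steps and a broad
round has $\ind[M_r\ge1]$, so either has at least $d_rM_r/n$. Summing over the
rounds under consideration gives $\E[L]\ge T/2=n^2/(16\ln n)$.
\end{proof}

The upper bound given for this setting in~\cite{BFK26} is $O(n^2)$, obtained
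with broadcast probability $1/n$. The remaining logarithmic gap closes if the
players raise that probability to about $(\ln n)/n$. Gilbert, Lynch, Newport,
and Pajak~\cite{GLNP18} gain a logarithmic factor in the same way for radio
networks with unreliable links.

\begin{proposition}
\label{prop:tight}
If active players always broadcast independently with probability
$p=1-n^{-1/(n-1)}$, then $\E[L]\le n+n^2/\ln n$ against every adaptive
scheduler. Hence, with no clock and no shared randomness, the optimal
efficiency is $\Theta(\log n/n)$.
\end{proposition}

\begin{proof}
The function $a\mapsto n^{(a-1)/(n-1)}$ is convex and equals $a$ at $a=1$ and
at $a=n$, so it is at most $a$ in between. A step with $a\ge1$ active players
therefore succeeds with probability $ap\,n^{-(a-1)/(n-1)}\ge p$. Summing over
steps gives $n\ge p\,\E[L]$. Finally, with $x=(\ln n)/(n-1)$, we have
$1/p=1/(1-e^{-x})\le1+1/x\le1+n/\ln n$.
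\end{proof}

\end{document}
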